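\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega^1_+(M,\mathbb{R}^n)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\allowdisplaybreaks

\begin{document}

\title[Curvature of the space of full-ranked one-forms]{Sharp curvature bounds and the CAT(0) property for the space of vector-valued one-forms}
\author{Claude}
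\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we determine when the generalized Ebin metric on the space of full-ranked $\RR^n$-valued one-forms on an $m$-manifold has non-positive sectional curvature. This happens exactly if $m\ge4$ or $n\le m+1$, as conjectured by Bauer, Klassen, Preston and Su. We obtain the result by computing the precise range of the curvature of the underlying space of matrices in all dimensions. We then turn to the global geometry. We give a formula for the geodesic distance and identify the metric completion in every codimension, including the open case of codimension one. Finally, we classify the dimensions in which the completion is a CAT(0) space and those in which all geodesics are minimizing.
\end{abstract}

\maketitle

\section{Introduction}
With a view towards shape analysis, Bauer, Klassen, Preston and Su \cite{BKPS} equipped the space $\Om$ of smooth full-ranked $\RR^n$-valued one-forms with the diffeomorphism-invariant metric
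\begin{equation}\label{eq:G}
G_\alpha(\zeta,\eta)=\int_M\tr\big(\zeta(\alpha^T\alpha)^{-1}\eta^T\big)\sqrt{\det(\alpha^T\alpha)}\,dx ,
\end{equation}
called the generalized Ebin metric. Here $M$ is a compact, connected, orientable manifold of dimension $1\le m\le n$, which may have a boundary. We assume throughout that $\Om$ is not empty. The integrand of \eqref{eq:G} is a Riemannian metric on the space $M_+(n,m)$ of $n\times m$ matrices of rank $m$.

By \cite[Theorem 3.10]{BKPS}, the sectional curvature is non-negative for $m=1$, and it takes both signs for $m\in\{2,3\}$ and $n\ge m+2$. For $m\geq4$, and for $m\in\{2,3\}$ with $n=m+1$, the sign was left open. Experiments with random matrices led to the conjecture that it is non-positive in these cases \cite[Remark 3.11]{BKPS}.

\subsection*{Contributions of the article}
We prove this conjecture with optimal constants, and we determine to what extent it holds globally. The relevant condition on the dimensions is
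\begin{equation}\label{NP}\tag{NP}
m\ge4\qquad\text{or}\qquad n\le m+1 .
\end{equation}
Our results are the following.
\begin{enumerate}
\item For $m\ge2$, the sectional curvatures of the traceless planes at $a\in M_+(n,m)$, multiplied by $\sqrt{\det(a^Ta)}$, fill exactly the interval $[-\frac72-\frac m4,\ \kappa-\frac m4]$, where
\begin{equation}\label{eq:kappa}
\kappa=\kappa(n,m)=\begin{cases}
1/2&\text{if $n=m$ or $(n,m)=(3,2)$},\\
44/87&\text{if $n=m+1\ge4$},\\
1&\text{if $n\ge m+2$}.
\end{cases}
\end{equation}
The spaces $M_+(n,m)$ and $\Om$ are non-positively curved if and only if \eqref{NP} holds; see Theorems~\ref{thm:range} and~\ref{thm:formscurv}.
\item In every codimension, the geodesic distance on a path component of $\Om$ is an $L^2$-distance between lifts to the universal covers of the fibers, minimized over a single deck transformation; see Theorem~\ref{thm:dist}. This identifies the metric completion; see Theorem~\ref{thm:completion}.
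\item The completion of a path component is locally CAT(0) away from the zero form if and only if \eqref{NP} holds. It is CAT(0) if and only if $m\ge4$ and $n\ge m+2$, or $n=m=1$; see Theorem~\ref{thm:catforms}.
\item All geodesics of $\Om$ are minimizing if and only if $m\ge4$ or $n=m\in\{1,3\}$; see Theorem~\ref{thm:minimizing}.
\end{enumerate}

\subsection*{Background and motivation}
These results continue two lines of earlier work.

\medskip\noindent\emph{Connections to the Ebin metric and its completion.}
The Ebin metric on the space of Riemannian metrics is non-positively curved \cite{FG}. Clarke \cite{Cl} showed that its squared distance is the integral of the squared fiber distances and that its completion is CAT(0). Cavallucci \cite{Ca} gave a shorter proof by identifying the completion with a space of $L^2$-maps, and we follow this approach in Section~\ref{sec:completion}.

For the metric \eqref{eq:G}, the integral of the squared fiber distances is a lower bound for the squared distance \cite[Theorem 4.5]{BKPS}. Cavallucci and Su \cite{CS} stated that equality holds whenever $n>m$ and deduced a description of the completion. Su \cite{Su} recently showed that this needs additional hypotheses. Working with a weighted version of the metric, Su proves the equality within path components for $n\ge m+2$, describes the completion in that case, and gives a counterexample for $n=m+1$. The completion for $n=m+1$ is left open in \cite{Su}, with the suggestion that the universal covers of the fibers should play a role. Item~(2) confirms this suggestion. Its new content is the case $n\le m+1$, which contains surfaces in $\RR^3$.

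\medskip\noindent\emph{Connections to Stiefel manifolds.}
The space $M_+(n,m)$ is a cone over a homogeneous space, which contains the Stiefel manifold with its Euclidean metric as a totally geodesic submanifold. Zimmermann and Stoye \cite{ZS} proved that the curvature of this submanifold lies in $[-\frac12,1]$. Geodesic loops in Stiefel manifolds are studied in \cite{SMAZ}, where they are combined with curvature bounds to estimate the injectivity radius. We use the same classical strategy. The additional difficulty here comes from the non-compact directions, whose interaction with the rotations also produces positive curvature and short closed geodesics.

\section{Notation}
\subsection{Spaces of matrices}
We write $\langle P,Q\rangle=\tr(P^TQ)$ and $|P|$ for the Frobenius inner product and norm. The operator norm is $\|P\|_\infty$ and the sum of the singular values is $\|P\|_1$. Recall that $|\langle P,Q\rangle|\le\|P\|_1\|Q\|_\infty$ and $\|PQ\|_1\le|P||Q|$. The matrix units are denoted by $e_{ij}$, and $t_+=\max\{t,0\}$.

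For pairs of matrices $P=(P_1,P_2)$ and $Q=(Q_1,Q_2)$ we set
\begin{align*}
|P_1\wedge P_2|^2&=|P_1|^2|P_2|^2-\langle P_1,P_2\rangle^2,\\
\Delta(P,Q)&=|P_1|^2|Q_2|^2+|P_2|^2|Q_1|^2-2\langle P_1,P_2\rangle\langle Q_1,Q_2\rangle .
\end{align*}
Thus $\Delta(P,Q)=|P_1\otimes Q_2-P_2\otimes Q_1|^2$. Both quantities are unchanged if one element of $\SL(2,\RR)$ is applied to all pairs. Making $P_1$ and $P_2$ orthogonal in this way, we see that
\begin{equation}\label{eq:Delta}
\Delta(P,Q)\ge2\,|P_1\wedge P_2|\,|Q_1\wedge Q_2| .
\end{equation}

\subsection{Cones and CAT(0) spaces}
We refer to \cite{BH} for CAT(0) and CAT(1) spaces. Let $Y$ be a complete connected Riemannian manifold. We will use three standard facts.
\begin{enumerate}
\item[(F1)] The completion of $(0,\infty)\times Y$ with the metric $dr^2+r^2g_Y$ is the Euclidean cone $C(Y)$. It has one additional point $o$, at $r=0$, and
\[
d\big((r,y),(r',y')\big)^2=r^2+r'^2-2rr'\cos\big(\min\{\pi,d_Y(y,y')\}\big).
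\]
By Berestovskii's theorem \cite[II.3.14]{BH}, $C(Y)$ is CAT(0) if and only if $Y$ is CAT(1).
\item[(F2)] $Y$ is CAT(1) if and only if its sectional curvature is at most $1$ and every non-constant geodesic loop has length at least $2\pi$.
\item[(F3)] Let $Z$ be a complete separable metric space and $\mu$ a probability measure on $M$. Then $L^2(M,Z)$, with $d(f,g)^2=\int_Md(f(x),g(x))^2\mu$, is complete, and the maps with finitely many values are dense in it. It is CAT(0) if $Z$ is; see \cite[Section 3]{St}.
\end{enumerate}
For (F2), recall that the curvature bound is equivalent to $Y$ being locally CAT(1) \cite[II.1A.6]{BH}. Together with the bound on loops, it implies by Klingenberg's lemma that the injectivity radius is at least $\pi$. Shortest paths of length less than $\pi$ are then unique and depend continuously on their end points, so Alexandrov's patchwork \cite[II.4.9]{BH} applies. Conversely, in a CAT(1) space a local geodesic of length less than $\pi$ is the only shortest path between its end points \cite[II.1.4]{BH}. This excludes loops shorter than $2\pi$.

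\section{The curvature of the space of full rank $n\times m$-matrices}
In this section we study the metric
\begin{equation}\label{eq:g}
\langle u,v\rangle_a=g^0_a(u,v)\sqrt{\det(a^Ta)},\qquad g_a^0(u,v)=\tr\big(u(a^Ta)^{-1}v^T\big).
\end{equation}
Let $N=M_+(n,m)$ if $n>m$. If $n=m$, then $M_+(n,m)$ has two isometric components and we let $N=\GL^+(m)$. The connected group $\mathcal G=\SO(n)\times\GL^+(m)$ acts transitively on $N$ by $(z,c)\cdot a=zac^{-1}$. It acts by isometries of $g^0$ and by homotheties of $\langle\cdot,\cdot\rangle_a$.

\subsection{The cone structure}
Let $X=\{a\in N:\det(a^Ta)=1\}$ carry the metric $g_X$ induced by $g^0$. It is homogeneous, hence complete. Let $Y$ be the same manifold with the metric $g_Y=\frac m4g_X$. Write $a=\lambda y$ with $\lambda>0$ and $y\in X$. Then $g^0=m\lambda^{-2}d\lambda^2+g_X$, so $X$ is totally geodesic for $g^0$. The metric $\langle\cdot,\cdot\rangle_a$ becomes
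\[
\lambda^mg^0=dr^2+r^2g_Y,\qquad r=r(a)=\tfrac2{\sqrt m}\det(a^Ta)^{1/4}.
\]
Thus $N$ is the open cone over $Y$.

As in \cite{BKPS}, a tangent vector at $a$ is called \emph{traceless} if it is orthogonal to the radial direction $a$. The curvature tensor of a cone vanishes as soon as one argument is radial, and a plane tangent to $Y$ has curvature $(\mathcal K^Y-1)/r^2$. Therefore
\begin{equation}\label{eq:cone}
\sqrt{\det(a^Ta)}\;\mathcal K_a=\mathcal K^X-\tfrac m4\qquad\text{on traceless planes}.
\end{equation}
For arbitrary orthonormal $u,v$ with traceless parts $u_0,v_0$, the curvature is $\mathcal K_a(u,v)=\langle R(u_0,v_0)v_0,u_0\rangle_a$. This is either zero or the curvature of a traceless plane multiplied by a factor in $(0,1]$.

\subsection{A formula for the curvature}
By homogeneity we may work at $a_0=\binom{I}{0}$, where $g^0$ is the Frobenius inner product. We decompose a tangent vector as $u=\binom{S+W}{B}$, with $S$ symmetric, $W$ skew-symmetric and $B$ of size $(n-m)\times m$. For two tangent vectors $u_1,u_2$ we define
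\begin{align*}
\omega&=[W_1,W_2],& \sigma&=[S_1,S_2],& \tau&=[W_1,S_2]+[S_1,W_2],\\
D&=B_1W_2-B_2W_1,& E&=B_1^TB_2-B_2^TB_1,& F&=B_1B_2^T-B_2B_1^T,
\end{align*}
and $\xi=\omega-E$. Let $\mathcal R=g^0(R^0(u_1,u_2)u_2,u_1)$, where $R^0$ is the curvature tensor of $g^0$.

\begin{lem}\label{lem:formula}
We have
\begin{equation}\label{eq:R}
4\mathcal R=2|\omega+\sigma|^2-|\xi-3\sigma|^2+|\tau|^2+4|D|^2+2|F|^2 .
\end{equation}
The $g^0$-geodesic starting at $a_0$ with velocity $u$ is
\begin{equation}\label{eq:geo}
t\mapsto e^{tH}a_0\,e^{-t(W-S)},\qquad H=\begin{pmatrix}2W&-B^T\\B&0\end{pmatrix}.
\end{equation}
\end{lem}
\begin{proof}
We represent $g^0$ by an indefinite invariant form, a device that goes back to D'Atri--Ziller \cite{DZ} and Gordon \cite{Go}. On the Lie algebra of $\mathcal G$ consider the non-degenerate $\operatorname{Ad}$-invariant quadratic form $Q(H,P)=\frac12|H|^2+\tr(P^2)$. The isotropy algebra of $a_0$ is
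\[
\mathfrak h=\{(\diag(\eta,\zeta),\eta):\eta\in\mathfrak{so}(m),\ \zeta\in\mathfrak{so}(n-m)\}.
\]
On it $Q=\frac12|\zeta|^2-\frac12|\eta|^2$ is non-degenerate. Its orthogonal complement $\mathfrak m$ consists of the elements $\hat u=(H,W-S)$ with $H$ as in \eqref{eq:geo}. The element $\hat u$ induces the tangent vector $Ha_0-a_0(W-S)=u$, and $Q(\hat u)=|u|^2$.

In this situation \cite[Chapter X, Theorem 3.5]{KN} states that the metric is naturally reductive, so that its geodesics are $\exp(t\hat u)\cdot a_0$, and that
\[
\mathcal R=\tfrac14Q([\hat u_1,\hat u_2]_{\mathfrak m})+Q([\hat u_1,\hat u_2]_{\mathfrak h}).
\]
The bracket is
\[
[\hat u_1,\hat u_2]=\left(\begin{pmatrix}4\omega-E&-2D^T\\2D&-F\end{pmatrix},\ \omega+\sigma-\tau\right).
\]
Its $\mathfrak m$-component has $(S,W,B)=(\tau,\,3\omega-\sigma-E,\,2D)$, and its $\mathfrak h$-component has $(\eta,\zeta)=(2\sigma-2\omega+E,\,-F)$. Hence
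\[
4\mathcal R=|W|^2-2|\eta|^2+|\tau|^2+4|D|^2+2|F|^2 .
\]
Formula \eqref{eq:R} follows from $|W|^2-2|\eta|^2=2|W+\eta|^2-|W+2\eta|^2$.
\end{proof}

\subsection{Three matrix inequalities}
We will compare the terms of \eqref{eq:R} with
\[
w=|W_1\wedge W_2|,\qquad s=|S_1\wedge S_2|,\qquad b=|B_1\wedge B_2| .
\]
Expanding the Gram determinant and using \eqref{eq:Delta} gives
\begin{equation}\label{eq:gram}
\begin{aligned}
|u_1\wedge u_2|^2&=w^2+s^2+b^2+\Delta(W,S)+\Delta(W,B)+\Delta(S,B)\\&\ge(w+s+b)^2 .
\end{aligned}
\end{equation}
These quantities, as well as the matrices $\omega,\sigma,\tau,D,E,F$, are invariant under the action of $\SL(2,\RR)$ on the pair $(u_1,u_2)$.

The norm bounds in the first lemma are known; see \cite{WC} and \cite[Lemma 2.5]{Ge}.

\begin{lem}\label{lem:A}
We have $\|\omega\|_\infty\le w/2$ and
\begin{gather*}
|\omega|^2\le w^2,\qquad|\sigma|^2\le2s^2,\qquad|E|^2\le2b^2,\qquad|F|^2\le2b^2,\\
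|\langle\omega,\sigma\rangle|\le ws,\qquad|\langle\omega,E\rangle|\le wb,\qquad|\langle\sigma,E\rangle|\le2sb .
\end{gather*}
\end{lem}
\begin{proof}
Up to sign, each of $\omega,\sigma,E,F$ has the form $C=P_1^TP_2-P_2^TP_1$. Making $P_1$ and $P_2$ orthogonal, we see that $\|C\|_1\le2|P_1\wedge P_2|$. The non-zero singular values of a skew-symmetric matrix come in pairs, so $\|C\|_\infty\le|P_1\wedge P_2|$.

For $\omega$ the last bound can be halved. Assume $W_1\perp W_2$, and choose an orthonormal basis of $\RR^m$ in which $\omega_{12}=\|\omega\|_\infty$. Then
\[
\omega_{12}=\sum_{j\ge3}\big((W_1)_{1j}(W_2)_{j2}-(W_2)_{1j}(W_1)_{j2}\big)\le\tfrac12|W_1||W_2|
\]
by the Cauchy--Schwarz inequality, since the entries of $W_i$ that appear here carry at most half of $|W_i|^2$. All other claims follow from $|\langle C,C'\rangle|\le\|C\|_1\|C'\|_\infty$.
\end{proof}

\begin{lem}\label{lem:B}
Set $\delta=|D|^2-\frac12\Delta(W,B)$. Then
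\[
\delta\le-\langle\omega,E\rangle\qquad\text{and}\qquad|\tau|^2\le2\Delta(W,S)-4\langle\omega,\sigma\rangle .
\]
\end{lem}
\begin{proof}
We claim that any pair $P$ of matrices with $m$ columns satisfies
\begin{equation}\label{eq:sos}
|P_1W_2-P_2W_1|^2+\langle\omega,P_1^TP_2-P_2^TP_1\rangle\le\tfrac12\Delta(W,P).
\end{equation}
Both sides are sums over the rows, so we may assume that $P_i=p_i^T$ with $p_i\in\RR^m$. The left side is then
\[
|W_2p_1-W_1p_2|^2+2p_1^T\omega p_2=|W_1p_2|^2+|W_2p_1|^2-2\langle W_1p_1,W_2p_2\rangle .
\]
For a skew-symmetric $W$ define the tensor $T(W,p)_{ijk}=W_{ij}p_k+W_{jk}p_i+W_{ki}p_j$. Summing over all indices we find
\[
\tfrac16\langle T(W,p),T(W',p')\rangle=\tfrac12\langle W,W'\rangle\langle p,p'\rangle-\langle Wp',W'p\rangle .
\]
So the right side of \eqref{eq:sos} exceeds the left side by $\frac16|T(W_1,p_2)-T(W_2,p_1)|^2$, which proves the claim.

The first inequality of the lemma is the case $P=B$. The second follows from the case $P=S$, because $\tau/2$ is the symmetric part of $S_1W_2-S_2W_1$.
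\end{proof}

So far we know that $|\omega|^2\le w^2$ and $\delta\le wb$. For the sharp constant in codimension one we need to know that these two bounds cannot be approached at the same time.

\begin{lem}\label{lem:C}
We have $|\omega|^2+2\delta\le w^2+2b^2-\frac12(2b-w)_+^2$.
\end{lem}
\begin{proof}
If $w=0$, then $\omega=0$ and $\delta\le0$, and the claim holds. Otherwise we use $\SL(2,\RR)$ to arrange that $W_1\perp W_2$ and $|W_1|^2=|W_2|^2=w$. After a further rotation we also have $B_1\perp B_2$. Write $\|W_i\|_\infty=\sqrt{w/2}\,\cos\phi_i$ with $\phi_i\in[0,\pi/2)$, and let $\phi=\phi_1+\phi_2$ and $c=(\cos\phi)_+$. It suffices to show that
\begin{equation}\label{eq:tradeoff}
\delta\le c\,wb\qquad\text{and}\qquad|\omega|^2\le(1-\tfrac12c^2)\,w^2 .
\end{equation}
Indeed, this gives $|\omega|^2+2\delta\le w^2+2b^2-\frac12(2b-cw)^2$, and $|2b-cw|\ge(2b-w)_+$.

The first inequality in \eqref{eq:tradeoff} follows from
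\begin{align*}
\delta&\le\tfrac w2\Big(\big(|B_1|\cos\phi_2+|B_2|\cos\phi_1\big)^2-|B_1|^2-|B_2|^2\Big)\\
&=\tfrac w2\Big(2b\cos\phi_1\cos\phi_2-|B_1|^2\sin^2\phi_2-|B_2|^2\sin^2\phi_1\Big)\le wb\cos\phi .
\end{align*}

For the second one we may assume $\phi<\pi/2$, by Lemma~\ref{lem:A}. Adding a zero row and column to $W_1$ and $W_2$ if necessary, we may also assume that $m$ is even. The normal form of $\omega$ provides a skew-symmetric $J$ with $J^2=-I$ and $\langle J,\omega\rangle=\|\omega\|_1$. Let $\mathfrak s\subset\mathfrak{so}(m)$ be the subspace of matrices that anticommute with $J$. The orthogonal projection onto $\mathfrak s$ is $W^-=\frac12(W+JWJ)$, and $[J,W]=2JW^-\in\mathfrak s$. If $\psi_i\in[0,\pi/2]$ denotes the angle between $W_i$ and $\mathfrak s$, then
\[
\|\omega\|_1=\langle[J,W_1],W_2\rangle\le2|W_1^-||W_2^-|=2w\cos\psi_1\cos\psi_2\le w\big(1+\cos(\psi_1+\psi_2)\big).
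\]
Choose orthonormal vectors $p,q$ with $p^TW_iq=\|W_i\|_\infty$, and let $Z=pq^T-qp^T$. The angle between $Z$ and $W_i$ is $\phi_i$. The angle between $Z$ and $\mathfrak s$ is at least $\pi/4$, since $|Z^-|^2=1-\langle p,Jq\rangle^2\le\frac12|Z|^2$. Hence $\psi_i\ge\pi/4-\phi_i$, and so $\|\omega\|_1\le w(1+\sin\phi)$.

Write the singular values of $\omega$ as $wt_j/2$, each taken twice. Then $\sum t_j\le1+\sin\phi$, and $0\le t_j\le1$ by Lemma~\ref{lem:A}. By convexity $\sum t_j^2\le1+\sin^2\phi=2-c^2$. This proves \eqref{eq:tradeoff}.
\end{proof}

\subsection{The range of the sectional curvature}
We can now prove the first main result.

\begin{thm}\label{thm:range}
Let $m\ge2$ and let $\kappa$ be given by \eqref{eq:kappa}. The set of sectional curvatures of $X$ is $[-\frac72,\kappa]$. Consequently, at every $a\in M_+(n,m)$ the set of values of $\sqrt{\det(a^Ta)}\,\mathcal K_a$ is
\begin{enumerate}
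\item $[-\frac72-\frac m4,\ \kappa-\frac m4]$ on the traceless planes,
\item $[-\frac72-\frac m4,\ (\kappa-\frac m4)_+]$ on all planes.
\end{enumerate}
For every $m\ge1$, the space $M_+(n,m)$ is non-positively curved if and only if \eqref{NP} holds.
\end{thm}
\begin{proof}
For $m\ge2$, condition \eqref{NP} is equivalent to $\kappa\le m/4$. For $m=1$ and $n\ge2$, the space $X$ is the unit sphere $S^{n-1}$. In view of \eqref{eq:cone} we only have to prove the statement about $X$. Since the set of tangent planes is connected, it is enough to prove the two bounds and to show that they are attained.

\smallskip\noindent\emph{The lower bound.} By \eqref{eq:R}, Lemma~\ref{lem:A} and \eqref{eq:gram},
\begin{align*}
-4\mathcal R&\le-|\omega|^2+7|\sigma|^2+|E|^2-10\langle\omega,\sigma\rangle-2\langle\omega,E\rangle+6\langle\sigma,E\rangle\\
&\le14s^2+2b^2+10ws+2wb+12sb\le14\,|u_1\wedge u_2|^2 .
\end{align*}

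\smallskip\noindent\emph{The upper bound $1$.} Let $f=4\mathcal R-2|u_1\wedge u_2|^2$. We insert the bound for $|\tau|^2$ from Lemma~\ref{lem:B} into \eqref{eq:R}, and use \eqref{eq:gram} together with $\Delta(S,B)\ge2sb$. This yields
\begin{equation}\label{eq:master}
f\le2\big(|\omega|^2+2\delta\big)+2|\sigma|^2-|\xi-3\sigma|^2+2|F|^2-2w^2-2(s+b)^2 .
\end{equation}
Lemmas~\ref{lem:A} and~\ref{lem:B} now give $f\le4wb+4s^2+4b^2-2(s+b)^2\le2(w+s+b)^2$. Thus $\mathcal R\le|u_1\wedge u_2|^2$ in all dimensions.

\smallskip\noindent\emph{A refinement for $n\le m+1$.} In this case $B_1$ and $B_2$ have at most one row, so $F=0$ and $|E|^2=2b^2$. By Lemma~\ref{lem:B},
\[
|\xi|^2=|\omega|^2-2\langle\omega,E\rangle+2b^2\ge|\omega|^2+2\delta+2b^2 .
\]
Let $\theta\in[1,6]$ and $\rho=(6-\theta)^2/28<1$. We have $\langle\sigma,\xi\rangle\le s(w+2b)$ by Lemma~\ref{lem:A}, and $(6-\theta)\langle\sigma,\xi\rangle-7|\sigma|^2\le\rho|\xi|^2$. Hence
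\[
2|\sigma|^2-|\xi-3\sigma|^2=6\langle\sigma,\xi\rangle-7|\sigma|^2-|\xi|^2\le\theta s(w+2b)-(1-\rho)|\xi|^2 .
\]
After inserting the last two estimates into \eqref{eq:master}, the term $|\omega|^2+2\delta$ has the coefficient $1+\rho$. Lemma~\ref{lem:C} then gives
\begin{equation}\label{eq:theta}
f\le-(1-\rho)w^2+4\rho b^2+\theta s(w+2b)-2(s+b)^2-\tfrac{1+\rho}2(2b-w)_+^2 .
\end{equation}

\smallskip\noindent\emph{The upper bound $1/2$.} Take $\theta=\frac43$, so that $\rho=\frac79$. If $n=m$, then $b=0$ and \eqref{eq:theta} reads $f\le-\frac29(w-3s)^2$. If $(n,m)=(3,2)$, then $w=0$ because $\mathfrak{so}(2)$ is a line, and \eqref{eq:theta} reads $f\le-2s^2-\frac43sb-\frac{22}9b^2$. In both cases $f\le0$.

\smallskip\noindent\emph{The upper bound $44/87$.} Take $\theta=\frac{12}7$, so that $\rho=\frac{225}{343}$. Then \eqref{eq:theta} reads
\[
-343f\ge q+284\,(2b-w)_+^2,\qquad q=118w^2+686s^2-214b^2-588ws+196sb .
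\]
We claim that for all $w,s,b\ge0$
\begin{equation}\label{eq:claim}
q+284\,(2b-w)_+^2+\tfrac{686}{87}(w+s+b)^2\ge0 .
\end{equation}
This gives $f\le\frac2{87}|u_1\wedge u_2|^2$, that is, $\mathcal R\le\frac{44}{87}|u_1\wedge u_2|^2$.

The matrix of the quadratic form $q^*=q+284(2b-w)^2$ satisfies
\[
\begin{pmatrix}402&-294&-568\\-294&686&98\\-568&98&922\end{pmatrix}\begin{pmatrix}46\\15\\26\end{pmatrix}=-686\begin{pmatrix}1\\1\\1\end{pmatrix}.
\]
Write $(w,s,b)=t\,(46,15,26)+(v_1,v_2,-v_1-v_2)$, where $t=(w+s+b)/87$. The two summands are $q^*$-orthogonal, and we obtain
\[
q^*+\tfrac{686}{87}(w+s+b)^2=2460v_1^2+2196v_1v_2+1412v_2^2\ge0 .
\]
This proves \eqref{eq:claim} for $b\ge w/2$. For $0\le b\le w/2$ the left side of \eqref{eq:claim} is concave in $b$, so it remains to check $b=0$. There $118\cdot686>284^2$ implies $q\ge-20ws\ge-5(w+s)^2$, and $5<\frac{686}{87}$.

\smallskip\noindent\emph{Sharpness.} For $m\ge3$ and $n>m$ consider
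\begin{align*}
W_1&=\sqrt{w/2}\,(e_{23}-e_{32}),&S_1&=\sqrt{s/2}\,(e_{12}+e_{21}),&B_1&=\sqrt b\,e_{11},\\
W_2&=\sqrt{w/2}\,(e_{31}-e_{13}),&S_2&=\sqrt{s/2}\,(e_{11}-e_{22}),&B_2&=\sqrt b\,e_{12}.
\end{align*}
The vectors $u_1,u_2$ are traceless and $|u_1\wedge u_2|=w+s+b$. With $J=e_{21}-e_{12}$ we have $\omega=\frac w2J$, $\sigma=sJ$, $E=-bJ$, $\tau=0$, $F=0$ and $|D|^2=2wb$. Thus
\[
\mathcal R=\big(\tfrac w2+s\big)^2-\tfrac12\big(\tfrac w2+b-3s\big)^2+2wb .
\]
For $(w,s,b)=(46,15,26)$ this equals $3828=\frac{44}{87}\cdot87^2$. The choice $(w,s,b)=(0,1,0)$ is available whenever $m\ge2$ and gives the curvature $-\frac72$. The curvature $\frac12$ is attained for $W_1=J$ and $S_2=e_{11}-e_{22}$. If $n\ge m+2$, the curvature $1$ is attained for $B_1=e_{11}$ and $B_2=e_{21}$. In the last two examples all other blocks are zero.
\end{proof}

\subsection{The metric completion}
By (F1) and (F2), the global geometry depends also on the short geodesic loops of $X$. They are described by the following proposition, which we prove in Appendix~\ref{app}. For $n=m=2$, where $X=\SL(2,\RR)$, the cut locus of metrics of this type has been determined in \cite{PS}; see also \cite{LB}.

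\begin{prop}\label{prop:loops}
Consider a non-constant geodesic loop in $X$ of length $\ell<\sqrt8\,\pi$. Then either $n>m$ and $\ell=2\pi$, or $m\ge2$ and $\ell=\sqrt7\,\pi$. In both cases the loop is homotopic to the orbit of its base point under one full rotation of a plane in $\RR^n$. Smooth closed geodesics of these lengths exist in all the stated dimensions.
\end{prop}

Let $\Gamma=\pi_1(N)$. By the polar decomposition, $N$ retracts onto a Stiefel manifold, or onto $\SO(n)$ if $n=m$. So $\Gamma$ is trivial if $n\ge m+2$ or $n=1$. If $2\le n\le m+1$, every orbit map $\SO(n)\to N$ is a homotopy equivalence. In this case $\Gamma=\ZZ$ for $n=2$ and $\Gamma=\ZZ/2$ for $n\ge3$, and the loops of Proposition~\ref{prop:loops} are not contractible.

The universal cover $\wt N$ is the open cone over the universal cover $\wt Y$. We denote the distance of its completion $C(\wt Y)$ by $\tilde d$. Lengths in $Y$ are $\sqrt m/2$ times those in $X$, so all non-constant geodesic loops in $Y$ have length at least $\pi\sqrt m\ge\pi$. Therefore (F1) gives
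\begin{equation}\label{eq:displacement}
\tilde d(p,\gamma p)=2r(p)\qquad\text{for all }p\in C(\wt Y)\text{ and }\gamma\in\Gamma\setminus\{1\}.
\end{equation}

\begin{thm}\label{thm:catmatrices}
Let $1\le m\le n$.
\begin{enumerate}
\item The completion $C(\wt Y)$ of $\wt N$ is CAT(0) if and only if \eqref{NP} holds.
\item The completion $C(Y)$ of $N$ is CAT(0) if and only if $m\ge4$ or $n=m\in\{1,3\}$. In all other cases $Y$ has a closed geodesic whose length lies in $[\pi,2\pi)$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:range}, the curvature of $Y$ is at most $1$ exactly if \eqref{NP} holds. By (F1) and (F2) it remains to examine the loops. If $m\ge4$, then the geodesic loops of $Y$, and hence those of $\wt Y$, have length at least $\pi\sqrt m\ge2\pi$. If $n=m=1$, then $Y$ is a point.

For (1), let $m\ge2$ and $n\le m+1$. A geodesic loop in $\wt Y$ projects to a contractible loop, so by Proposition~\ref{prop:loops} its length is at least $\pi\sqrt{2m}\ge2\pi$. For $(n,m)=(2,1)$ the space $\wt Y$ is a line.

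For (2), the loops for $n=m=3$ have length at least $\pi\sqrt{21}/2>2\pi$. If $n>m$ and $m\le3$, there is a closed geodesic of length $\pi\sqrt m$. If $n=m=2$, there is one of length $\pi\sqrt{7/2}$.
\end{proof}

\section{The generalized Ebin metric}
We now pass to the space of one-forms. Fix a volume form $\mu$ on $M$ of total mass one. In a local frame of unit $\mu$-volume, one-forms become matrix fields and $G_\alpha(\zeta,\eta)=\int_M\langle\zeta,\eta\rangle_\alpha\,\mu$.

\subsection{The sectional curvature}
By \cite[Theorem 4.7]{BKPS}, the geodesic equation of $G$ is the pointwise geodesic equation of \eqref{eq:g}, and
\[
G_\alpha(R(\zeta,\eta)\eta,\zeta)=\int_M\langle R(\zeta,\eta)\eta,\zeta\rangle_\alpha\,\mu .
\]

\begin{thm}\label{thm:formscurv}
The space $\Om$ has non-positive sectional curvature if and only if \eqref{NP} holds.
\end{thm}
\begin{proof}
Under \eqref{NP} the integrand is non-positive by Theorem~\ref{thm:range}. Otherwise choose $\zeta$ and $\eta$ that span a positively curved plane at one point of $M$, and multiply them by a bump function supported near that point.
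\end{proof}

\subsection{The geodesic distance}
Fix a path component $\mathcal C$ of $\Om$ and an element $\alpha_0\in\mathcal C$. Let $\mathcal E\to M$ be the bundle whose fiber at $x$ is the component of $\alpha_0(x)$ in the space of injective linear maps $T_xM\to\RR^n$. We need its fiberwise universal cover $\wt{\mathcal E}$. If $\Gamma$ is trivial, let $\wt{\mathcal E}=\mathcal E$.

Otherwise $2\le n\le m+1$. Let $\mathcal P\to M$ be the bundle of endomorphisms of $TM$ that are self-adjoint and positive definite with respect to $\alpha_0^T\alpha_0$. Its fibers are convex. Every element of $\mathcal E_x$ can be written uniquely as $z\,\alpha_0(x)\,p$ with $z\in\SO(n)$ and $p\in\mathcal P_x$. Thus $\mathcal E\cong\SO(n)\times\mathcal P$, and we set $\wt{\mathcal E}=\wt{\SO}(n)\times\mathcal P$. The group $\Gamma$ acts on it as the kernel of the universal covering $\wt{\SO}(n)\to\SO(n)$.

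Over a contractible set $U\subset M$, a suitably oriented frame of unit volume gives a trivialization $\wt{\mathcal E}|_U\cong U\times\wt N$. It is equivariant under $\wt{\SO}(n)$, hence under $\Gamma$, and it is isometric on the fibers. We write $\tilde d$ also for the distance in the fibers.

Fix a lift $\tilde\alpha_0$ of $\alpha_0$, and let $\wt{\mathcal C}$ be the set of smooth sections of $\wt{\mathcal E}$ that are smoothly homotopic to $\tilde\alpha_0$. By homotopy lifting, every $\alpha\in\mathcal C$ has a lift in $\wt{\mathcal C}$. Two lifts of $\alpha$ differ by a single element of $\Gamma$, because $M$ is connected. The set $\wt{\mathcal C}$ is $\Gamma$-invariant, because $\wt{\SO}(n)$ is connected. Hence $\mathcal C=\wt{\mathcal C}/\Gamma$.

\begin{thm}\label{thm:dist}
Let $\alpha,\beta\in\mathcal C$ have the lifts $\tilde\alpha,\tilde\beta$. Their geodesic distance is given by
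\begin{equation}\label{eq:dist}
\dist(\alpha,\beta)^2=\inf_{\gamma\in\Gamma}\int_M\tilde d\big(\tilde\alpha(x),\gamma\tilde\beta(x)\big)^2\mu .
\end{equation}
\end{thm}
\begin{proof}
The squared distance is the infimum of the energies of smooth paths on $[0,1]$ from $\alpha$ to $\beta$. These paths correspond to the paths in $\wt{\mathcal C}$ from $\tilde\alpha$ to some $\gamma\tilde\beta$. So it suffices to show that, for any $\tilde\alpha,\tilde\beta\in\wt{\mathcal C}$, the infimum of the energies of paths from $\tilde\alpha$ to $\tilde\beta$ equals $\int_M\tilde d(\tilde\alpha,\tilde\beta)^2\mu$. It is at least this integral by Fubini's theorem.

For the converse, fix any smooth path $h(t,x)$ from $\tilde\alpha$ to $\tilde\beta$. By compactness the energies of the curves $h(\cdot,x)$ are bounded by a constant $C$. Let $\epsilon>0$. At an interior point $x$ of $M$, choose a smooth curve from $\tilde\alpha(x)$ to $\tilde\beta(x)$ with energy less than $\tilde d(\tilde\alpha(x),\tilde\beta(x))^2+\epsilon$. Moving its end points in a local trivialization, we extend it to a smooth family of curves with the same property at all nearby points. By Vitali's covering theorem, there are finitely many disjoint closed balls $K_i$ that cover $M$ up to a set of measure less than $\epsilon$, such that each $K_i$ carries such a family $c_i(t,x)$.

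The families $h$ and $c_i$ agree for $t\in\{0,1\}$. In a trivialization they therefore define a map $\partial([0,1]^2)\times K_i\to\wt N$. Since $K_i$ is contractible and $\wt N$ is simply connected, this map extends to $[0,1]^2\times K_i$. We obtain a homotopy $\Phi_i(\nu,t,x)$ with fixed end points, from $h$ at $\nu=0$ to $c_i$ at $\nu=1$. By Whitney approximation we may take it to be smooth. The energies of the curves $\Phi_i(\nu,\cdot,x)$ are then bounded by a constant $C_i$.

Now choose smooth functions $\chi_i:M\to[0,1]$, supported in the interior of $K_i$, such that $\sum_iC_i\,\mu(K_i\cap\{\chi_i<1\})<\epsilon$. Consider the path that equals $\Phi_i(\chi_i(x),t,x)$ for $x\in K_i$ and $h(t,x)$ elsewhere. It is smooth, it joins $\tilde\alpha$ to $\tilde\beta$, and its energy is at most $\int_M\tilde d(\tilde\alpha,\tilde\beta)^2\mu+(C+2)\epsilon$. Since $C$ does not depend on $\epsilon$, the result follows.
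\end{proof}

\subsection{The metric completion}\label{sec:completion}
Let $U_1,\dots,U_k$ be the open $m$-simplices of a smooth triangulation of $M$. They cover $M$ up to a null set. Trivializing $\wt{\mathcal E}$ over each of them, we regard $\wt{\mathcal C}$ as a subset of
\[
\mathcal H=L^2\big(M,C(\wt Y)\big).
\]
We call the constant map $o$ the zero form and write $\|f\|=d(f,o)$. The group $\Gamma$ acts isometrically on $\mathcal H$, and \eqref{eq:displacement} gives
\begin{equation}\label{eq:displacement2}
d(f,\gamma f)=2\|f\|\qquad\text{for }\gamma\ne1 .
\end{equation}
In particular the orbits are closed. So $\mathcal H/\Gamma$ is a complete metric space with the distance $d([f],[g])=\inf_\gamma d(f,\gamma g)$.

\begin{thm}\label{thm:completion}
The metric completion $\overline{\mathcal C}$ of any path component $\mathcal C$ of $\Om$ is isometric to $\mathcal H/\Gamma$.
\end{thm}
\begin{proof}
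By Theorem~\ref{thm:dist}, $\mathcal C$ embeds isometrically into $\mathcal H/\Gamma$. It remains to show that $\wt{\mathcal C}$ is dense in $\mathcal H$. By (F3), the maps with finitely many values, all of them in $\wt N$, are dense. Their level sets can be approximated in measure by finite disjoint unions of closed balls inside the $U_j$, and $r(\tilde\alpha_0)$ is bounded. Hence it suffices to approximate a map $f$ that has a constant value $p_i\in\wt N$ on each of finitely many disjoint closed balls $K_i$ and equals $\tilde\alpha_0$ elsewhere.

Since $K_i$ is contractible and $\wt N$ is connected, there is a smooth homotopy $\Phi_i(\nu,x)$ on $K_i$ from $\tilde\alpha_0$ to $p_i$. Take cut-off functions $\chi_i$ as in the previous proof. The section that equals $\Phi_i(\chi_i(x),x)$ on $K_i$ and $\tilde\alpha_0$ elsewhere belongs to $\wt{\mathcal C}$. It converges to $f$ as the measures of the sets $K_i\cap\{\chi_i<1\}$ tend to zero.
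\end{proof}

\begin{thm}\label{thm:catforms}
The completion $\overline{\mathcal C}$ has the following properties.
\begin{enumerate}
\item If $m\ge4$ and $n\ge m+2$, or if $n=m=1$, then $\overline{\mathcal C}$ is CAT(0).
\item If $2\le n\le m+1$, then for every $f\ne o$ the open ball of radius $\|f\|/2$ around $[f]$ is CAT(0). The whole space $\overline{\mathcal C}$ is not CAT(0).
\item If $m\le3$ and $n\ge m+2$, then no point of $\overline{\mathcal C}$ has a CAT(0) neighborhood.
\end{enumerate}
\end{thm}
\begin{proof}
In the first two cases $\mathcal H$ is CAT(0), by Theorem~\ref{thm:catmatrices} and (F3). In case (1) the group $\Gamma$ is trivial, so we are done.

In case (2), let $g$ and $g'$ lie in the open ball of radius $\|f\|/2$ around $f$. For $\gamma\ne1$, equation \eqref{eq:displacement2} gives $d(g,\gamma g')>\|f\|>d(g,g')$. Thus this convex subset of $\mathcal H$ projects isometrically onto the corresponding ball in $\mathcal H/\Gamma$.

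For the second claim in (2), split $M$ into two sets of measure $\frac12$. Write $[p,p']$ for the class of the map with the values $p$ and $p'$ on these sets. Let $r(p)=1$ and $\gamma\ne1$. By \eqref{eq:displacement}, the points $[p,p]$ and $[p,\gamma p]$ are at distance $\sqrt2$. The distinct points $[p,o]$ and $[o,p]$ are at distance $1/\sqrt2$ from both of them. This is impossible in a CAT(0) space, where midpoints are unique.

In case (3), $\Gamma$ is trivial and the geodesic space $C(Y)$ is not CAT(0). So it contains points $p,q_0,q_1$ and a midpoint $q$ of $q_0$ and $q_1$ that violate the inequality
\[
d(p,q)^2\le\tfrac12d(p,q_0)^2+\tfrac12d(p,q_1)^2-\tfrac14d(q_0,q_1)^2 ,
\]
which characterizes CAT(0) spaces among geodesic spaces \cite[II.1.9]{BH}. Given $f\in\mathcal H$, replace its values on a set of measure $\epsilon$ by each of these four constants. The resulting four maps have the same mutual distances up to the factor $\sqrt\epsilon$, and they converge to $f$ as $\epsilon\to0$.
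\end{proof}

\begin{rem}
The points $[p,p]$ and $[p,\gamma p]$ have the same image in $L^2(M,C(Y))$. So for $2\le n\le m+1$ a point of the completion is not determined by the underlying measurable one-form, in contrast to the description proposed in \cite[Conjecture 4.10]{BKPS} and \cite{CS}.
\end{rem}

\subsection{Minimizing geodesics}
The geodesics of $G$ are given explicitly by \cite[Theorem 3.6]{BKPS}. We can now say in which dimensions this formula always produces shortest paths.

\begin{thm}\label{thm:minimizing}
If $m\ge4$ or $n=m\in\{1,3\}$, then every geodesic segment in $\Om$ is the unique shortest path between its end points. In all other dimensions, a non-minimizing geodesic segment starts at every point.
\end{thm}
\begin{proof}
In the first case $C(Y)$ is CAT(0), by Theorem~\ref{thm:catmatrices}. So every geodesic segment in $N$ is the unique minimizer of the energy among curves with the same end points \cite[II.1.4]{BH}. Integrating over $M$ gives the claim.

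Otherwise $Y$ has a closed unit speed geodesic $c$ of length $\ell\in[\pi,2\pi)$. Choose $\psi\in(\ell/2,\pi)$. The map $(r,\vartheta)\mapsto(r,c(\vartheta))$ is a totally geodesic isometric immersion of the flat metric $dr^2+r^2d\vartheta^2$ into $N$. The chord from $(1,0)$ to $(1,\psi)$ thus gives a geodesic $a:[0,1]\to N$ of length $L=2\sin\frac\psi2$. The chord from $(1,0)$ to $(1,\psi-\ell)$ gives a curve with the same end points and length $L'=2\sin\frac{\ell-\psi}2<L$. If we lift both curves from a common starting point, their end points differ by some $\gamma\in\Gamma$.

On each $U_j$ write $\alpha_0(x)=g(x)\cdot a(0)$ with a smooth map $g:U_j\to\mathcal G$. Let $\chi:M\to[0,1]$ be smooth with compact support in $\bigcup U_j$. Then $\alpha(t)(x)=g(x)\cdot a(\chi(x)t)$, extended by $\alpha_0$, is a geodesic in $\Om$ with squared length $L^2\int_M\chi^2r(\alpha_0)^2\mu$. The element $g(x)$ multiplies distances by $r(\alpha_0(x))$, and its lifts commute with $\Gamma$ because $\mathcal G$ is connected. Using $\gamma$ in \eqref{eq:dist}, and $r\le1$ along the chord, we find
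\[
\dist(\alpha(0),\alpha(1))^2\le L'^2\int_{\{\chi=1\}}r(\alpha_0)^2\mu+4\int_{\{\chi<1\}}r(\alpha_0)^2\mu .
\]
This is less than the squared length if $\{\chi<1\}$ has sufficiently small measure.
\end{proof}

\section{An application: Plane curves and surfaces in space}
The two cases of most interest in shape analysis both have codimension one.

For plane curves, $\wt Y$ is a line and $\Gamma=\ZZ$. Let $c_0,c_1:[0,1]\to\RR^2$ be immersions with continuous tangent angles $\vartheta_0,\vartheta_1$. Formula \eqref{eq:dist} becomes
\[
\dist(dc_0,dc_1)^2=4\inf_{j\in\ZZ}\int_0^1\Big(|c_0'|+|c_1'|-2\sqrt{|c_0'||c_1'|}\,\cos\Theta_j\Big)\,dx ,
\]
where $\Theta_j=\min\{\pi,\frac12|\vartheta_1-\vartheta_0+2\pi j|\}$. This should be compared with the square root representation of Younes, Michor, Shah and Mumford \cite{YMSM}.

For surfaces in $\RR^3$ we have $\kappa=\frac12=\frac m4$. So $\Omega^1_+(M,\RR^3)$ is non-positively curved and its completion is locally CAT(0) away from the zero form, although not all of its geodesics are minimizing. Here $\wt{\mathcal E}=\operatorname{Spin}(3)\times\mathcal P$, and \eqref{eq:dist} is the minimum of two integrals. For regularly homotopic immersions $f_0$ and $f_1$, the value $\dist(df_0,df_1)$ is a lower bound for their distance in the pull-back metric. The exact one-forms are not totally geodesic \cite[Section 5]{BKPS}, and we make no claim about the curvature of that submanifold.

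\appendix
\section{The computation of the short geodesic loops}\label{app}
In this appendix we prove Proposition~\ref{prop:loops}. By homogeneity we may assume that the loop is given by \eqref{eq:geo} for $t\in[0,1]$. Thus $\ell^2=|S|^2+|W|^2+|B|^2<8\pi^2$, and the orthogonal matrix $z=e^H$ satisfies $za_0=a_0e^{W-S}$. It follows that $z$ is block diagonal with upper left block $e^{W-S}$. This block is orthogonal and commutes with $W-S$. So it also commutes with $(W-S)^T$, and hence with $W$ and $S$.

We decompose $\mathbb C^n$ orthogonally into the eigenspaces of $z$. Let $V$ be one of them, with eigenvalue $e^{i\theta}$, where $0\le\theta<2\pi$. Then $V=V'\oplus V''$ with $V'\subset\mathbb C^m$ and $V''\subset\mathbb C^{n-m}$. The matrices $S$ and $W$ preserve $V'$, the matrix $H$ preserves $V$, and $B$ maps $V'$ to $V''$. We mark the restrictions with the index $V$. Then $\ell^2=\sum_V\ell_V^2$, where
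\begin{equation}\label{eq:lV}
\ell_V^2=|S_V|^2+|W_V|^2+|B_V|^2\ge|W_V|^2+\tfrac12|B_V|^2=\tfrac14|H_V|^2 .
\end{equation}
We will use the following observations.
\begin{enumerate}
\item[(a)] The eigenvalues of the Hermitian operator $-iH_V$ lie in $\theta+2\pi\ZZ$. If $\theta\ne0$, then $V'\neq0$, since otherwise $H_V=0$.
\item[(b)] The operator $W_V-S_V$ is diagonalizable, because its exponential is scalar. Its eigenvalues are $i\lambda$ with $\lambda\in\theta+2\pi\ZZ$. By Schur's inequality $\sum\lambda^2\le\ell_V^2$.
\item[(c)] If $i\lambda$ has multiplicity $d$, then $-iH_V$ has at least $d$ eigenvalues $\ge2\lambda$ and at least $d$ eigenvalues $\le2\lambda$.
\end{enumerate}
To see (c), let $v\in V'$ be a unit eigenvector for $i\lambda$. Since $v^*Wv$ is imaginary and $v^*Sv$ is real, we get $v^*Hv=2v^*Wv=2i\lambda$. Now the min-max principle applies.

\smallskip\noindent\emph{Non-real eigenvalues do not occur.} Let $\theta\notin\{0,\pi\}$. The conjugate eigenspace contributes the same amount to $\ell^2$, so $\ell_V^2<4\pi^2$. By (b), each $\lambda$ equals $\theta$ or $\theta-2\pi$.

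Suppose that both values occur. By (a) and (c), $-iH_V$ has an eigenvalue $\ge\theta+2\pi$ and an eigenvalue $\le\theta-4\pi$. These differ by at least $6\pi$, so $|H_V|^2\ge18\pi^2$. This contradicts \eqref{eq:lV}.

Suppose that only one value $\lambda$ occurs. Then $S_V=0$ and $W_V=i\lambda$, so
\[
-(H_V-i\lambda)^2=\diag\big(\lambda^2+B_V^*B_V,\ \lambda^2+B_VB_V^*\big).
\]
This operator is positive definite, and by (a) its eigenvalues lie in $4\pi^2\ZZ$. Hence $\ell_V^2=\tr_{V'}(\lambda^2+B_V^*B_V)\ge4\pi^2$, which is again a contradiction.

\smallskip\noindent\emph{The eigenvalue $1$.} Here $V$ is the complexification of a real subspace, so the non-zero values of $\lambda$ come in pairs $\pm\lambda$. Such a pair would give $\ell_V^2\ge8\pi^2$. Therefore $S_V=W_V=0$, and by (a) the singular values of $B_V$ lie in $2\pi\ZZ$. So either $\ell_V=0$, or $\ell_V=2\pi$ and $e^{tH_V}$ is one full rotation of a plane. The latter requires $n>m$.

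\smallskip\noindent\emph{The eigenvalue $-1$.} Again $V$ is the complexification of a real subspace. By (a) and (b), the values of $\lambda$ are $\pi$ and $-\pi$, each with the same multiplicity $d\ge1$. Thus $|S_V|^2-|W_V|^2=\tr\big((W_V-S_V)^2\big)=-2d\pi^2$, and
\[
\ell_V^2=\tfrac12|H_V|^2-2d\pi^2 .
\]
The term $\frac12|H_V|^2$ is the sum of the squares of the positive eigenvalues of $-iH_V$. These are odd multiples of $\pi$, and by (c) at least $d$ of them are $\ge3\pi$. Since $\ell_V^2<8\pi^2$, we must have $d=1$, and the only eigenvalues are the simple eigenvalues $\pm3\pi$. So $V=V'$ has dimension two and $\ell_V^2=7\pi^2$.

On the underlying real plane we then have $W=\frac{3\pi}2J$, where $J$ is a rotation by a right angle, and $S$ is traceless with $S^2=\frac54\pi^2I$. For $\nu\in[0,1]$ the matrix
\[
P_\nu=\pi\sqrt{1+\tfrac54\nu^2}\;J-\nu S
\]
satisfies $P_\nu^2=-\pi^2I$, and hence $e^{P_\nu}=-I$. The loops $t\mapsto e^{3\pi tJ}e^{-tP_\nu}$ therefore form a homotopy from the full rotation $e^{2\pi tJ}$ at $\nu=0$ to our loop at $\nu=1$.

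\smallskip
Since $4\pi^2+7\pi^2>8\pi^2$, exactly one of the two real eigenvalues contributes to $\ell$. This proves the classification. Conversely, the data $S=W=0$ and $B=2\pi e_{11}$ define a geodesic loop of length $2\pi$ whenever $n>m$. The matrices $W$ and $S$ of the last case, extended by zero, define one of length $\sqrt7\,\pi$ whenever $m\ge2$. Both loops are orbits of one-parameter subgroups of $\mathcal G$, so they close up smoothly.\qed

\end{document}
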